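# The exact extent of the symmetric phase in finitely coordinated anharmonic glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn, van Mourik, Weigt and Zippelius modelled amorphous solids by anharmonic oscillators coupled through random springs on a sparse random graph. They located a glass transition numerically, within the replica symmetric approximation. We prove a sharp criterion in terms of one number λ, the branching number of the limiting tree weighted by squared correlations. For arbitrary degree and spring distributions with finite moments, the symmetric cavity solution forgets its boundary if λ < 1 and remembers it if λ > 1. In the second case no configuration of the finite graph reproduces its local statistics. Suppose further that loops carry random periodic or antiperiodic boundary conditions, or that the on-site stiffness is sufficiently random. Then, in an explicit range of couplings, the symmetric solution gives the exact quenched free energy and single-site potentials for λ < 1, and a strictly wrong free energy for λ > 1. For the degrees and springs used by those authors, this range contains all T > 0.71, and hence their estimate T_c ≈ 0.93.

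## 1 Introduction

The low-temperature anomalies of glasses are usually traced to double wells in the energy landscape [2]. Microscopic models that generate such wells need continuous coordinates, frustration and anharmonicity [3]. Kühn, van Mourik, Weigt and Zippelius [1] added finite coordination to this list. They derived replica symmetric (RS) equations for the distribution of effective single-site potentials. Solving them by population dynamics, they saw these potentials become asymmetric in a continuous transition.

This leaves open whether the RS solution is exact above that transition, and what determines the transition point. It also leaves open whether other degree or spring distributions could produce an earlier dynamical transition, as expected in structural glasses.

For discrete spins much is known. On trees, Ising spins retain memory of the boundary beyond the Kesten–Stigum threshold and not before it [4, 5, 6]. This fails for other spin spaces [7], and in the cavity picture the earlier onset of memory is the dynamical transition [8]. On random graphs, the paramagnetic region has been determined for the Viana–Bray model and a class of finite-spin models [9, 10]. Shriver [11] showed that a finite-state Markov chain beyond the threshold cannot be modelled on a random regular graph. Most recently, the Mézard–Parisi formula has been proved for classes of diluted Ising and Potts models [12].

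These results do not cover the model of [1]. Its spins are unbounded, and even its symmetric cavity potentials are random functions with no closed form. Moreover, the sign of a spring also affects the stiffness of its endpoints. We know of no earlier sharp threshold for this model.

We obtain one, both on the tree and in the finite system. The main tool is the inequality of Ding, Song and Sun [13], whose Ising precursor on trees is in [14]. We also adapt the flow estimators of [5], the planting method (see [10]), and the idea of excluding a state by counting its labellings of a random graph [11, 15].

Sect. 2 defines the model and λ. Sect. 3 treats the cavity equations. Sect. 4 shows that the symmetric solution cannot be realized when λ > 1, and Sect. 5 proves its exactness when λ < 1. Sect. 6 states what remains open. Three technical steps are deferred to appendices.

## 2 The Model

### 2.1 Energy and disorder

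The graph is uniform among simple graphs on N vertices with prescribed degrees. The empirical degree distribution converges, with all moments, to a law P(L). We put C = E L and assume b = E[L(L−1)]/C > 1. The potential energy is

$$U=\sum_{(ij)}\frac{k_{ij}}2\,(u_i-\varepsilon_{ij}u_j)^2+\sum_i\Big(g\,u_i^4+\frac{c_i}{2}u_i^2\Big),\qquad g>0. \tag{1}$$

The springs k_ij ≠ 0 and the stiffnesses c_i form independent i.i.d. families with all moments finite.

The *untwisted* model has ε ≡ 1 and belongs to the class of [1]. The anharmonic example of [1] has c_i = 0, centred Gaussian springs and L = 2 + Poisson(2). In the *twisted* model the ε_ij are independent fair signs. Reflections u_i → −u_i remove these signs on any tree, so they amount to random periodic or antiperiodic boundary conditions around loops.

After rescaling u by (βg)^{−1/4}, the Boltzmann weight is

$$\exp\Big(-\sum_i\big(u_i^4+\tfrac12A_iu_i^2\big)+\sum_{e=(ij)}\sigma_eJ_e\,u_iu_j\Big), \tag{2}$$

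where

$$K=k\sqrt{\beta/g},\quad \alpha=c\sqrt{\beta/g},\quad J=|K|,\quad \sigma=\varepsilon\,\mathrm{sgn}K,\quad A_i=\alpha_i+\sum_jK_{ij}.$$

Let Z be its integral and ⟨·⟩_N the Gibbs average, and put p_N = N⁻¹ E ln Z. The free energy is given by −βf = p_N − ¼ ln(βg). To *remove* a coupling means to set J_e = 0 while keeping every A_i fixed.

### 2.2 The symmetric solution

Locally the graph converges to a Galton–Watson tree 𝒯 with root o. Let |v| be the depth of v, and S_n the set of vertices at depth n. On 𝒯 we reflect coordinates so that σ ≡ 1, unless stated otherwise. In the original coordinates the cavity equations of [1] read

$$\psi_{j\to i}(u)=u^4+\tfrac12\alpha_ju^2+\sum_{l\sim j,\ l\ne i}\hat\psi_{l\to j}(u),\qquad e^{-\hat\psi_{j\to i}(u)}\propto\int e^{-\psi_{j\to i}(u')-K_{ij}(u-\varepsilon_{ij}u')^2/2}\,du'. \tag{3}$$

Pin S_n at u = 0 and let n → ∞. The limit exists (Appendix A) and has even potentials. We call it the *symmetric solution* and write ⟨·⟩ for its averages. It does not depend on the twist. Thermodynamic integration of its energy gives the RS prediction

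$$p_{\rm RS}=\mathbb E\ln\int e^{-u^4-\alpha u^2/2}du-\frac14\int_0^1dt\;\mathbb E\sum_{j\sim o}K_{oj}\big\langle(u_o-\varepsilon_{oj}u_j)^2\big\rangle_{tK}, \tag{4}$$

where the last average is taken in the original coordinates, with springs tK.

A *cutset* Π is a minimal finite set of non-root vertices separating o from infinity. In analogy with Lyons' branching number [16], define

$$\lambda(\mathcal T)=\sup\Big\{s>0:\ \inf_\Pi\sum_{v\in\Pi}s^{-|v|}\langle u_ou_v\rangle^2>0\Big\},\qquad \lambda=\operatorname{ess\,sup}\lambda(\mathcal T), \tag{5}$$

with λ(𝒯) = 0 for finite trees.

The sum Σ_{v∈S_n}⟨u_o u_v⟩² is the mean square response of the root to weak independent forces on S_n. If λ > 1, it grows exponentially with positive probability, so the symmetric solution is linearly unstable. If its expectation decays exponentially, then λ < 1.

## 3 Cavity Analysis

### 3.1 Correlation inequalities and moments

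We use four known facts about finite systems (2) with σ ≡ 1.

- **FKG.** In arbitrary external fields, increasing functions are positively correlated.
- **Griffiths.** In zero field, correlations increase with each J_e.
- **GHS.** If a field h acts on one site only, every ⟨u_v⟩ is concave in h ≥ 0. Hence, in zero field, ln⟨e^{hu_v}⟩ is concave in h² and at most h²⟨u_v²⟩/2, and ⟨u_v⁴⟩ ≤ 3⟨u_v²⟩².
- **DSS.** In arbitrary fields, Cov(u_v, u_w) is at most its zero-field value.

The first three hold by the Simon–Griffiths construction [17], also when some spins are symmetric two-valued ones. The fourth is [13, Corollary 1.3], extended to quartic spins in [18, Sect. 2].

Put D_i = |α_i| + Σ_j J_ij. Let D*_n(v) be the maximum of D within distance n of v, and set

$$\Lambda_v=\prod_{n\ge0}\big(1+D_n^*(v)\big)^{2^{-n}/4}.$$

Appendix A proves the following. Almost surely Λ_v ≤ e^{o(|v|)}, uniformly in v. For any couplings of modulus at most J_e,

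$$\sum_i\langle u_i^4\rangle_N\le\sum_i(1+D_i^2),\qquad \langle u_v^4\rangle^{1/4}\le\Lambda_vB^{2^{-m}}. \tag{6}$$

The second bound allows spins at distance at least m from v to be pinned in [−B, B], with B ≥ 1. In the symmetric solution, (4Λ_v²)⁻¹ ≤ ⟨u_v²⟩ ≤ Λ_v². Appendix A also justifies passing the inequalities below to the infinite tree.

### 3.2 Response along a path

Let f_{v|w}(x) = ⟨u_v | u_w = x⟩ and γ(v|w) = f′_{v|w}(0). In particular γ(w|w) = 1.

**Lemma 1.**

(i) Let F be 1-Lipschitz, and pin any other spins at arbitrary values. Then x ↦ ⟨F(u_v) | u_w = x, …⟩ is γ(v|w)-Lipschitz.

(ii) For x ≥ 0,
$$\frac{\gamma(v|w)\,x}{1+2\Lambda_w^4x}\le f_{v|w}(x)\le\gamma(v|w)\,x .$$

(iii) If w lies on the path from v to v′, then ⟨u_v u_{v′}⟩ and γ(v|w)γ(v′|w) agree within a factor Γ_w = 100Λ_w^{12}.

*Proof.* Parts (i) and (ii) are trivial for v = w. Otherwise let w′ be the neighbour of w towards v, and J = J_{ww′}.

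The derivative in (i) is J Cov(F(u_v), u_{w′}), with the pinned spins acting as fields. Since u ± F(u) is increasing, FKG bounds its modulus by J Cov(u_v, u_{w′}). By DSS this can only grow when all pinned values are set to zero. By Griffiths it grows again when all pins except w are released, and it then equals γ(v|w). This proves (i) and the upper bound in (ii).

Let E₀ be the average over y = u_{w′} with the coupling (ww′) removed, and put f₁ = f_{v|w′}. For y > 0, f₁ increases, and f₁(y)/y decreases by GHS. Apply Chebyshev's association inequality twice, the second time under the measure weighted by y²:

$$f_{v|w}(x)=\frac{E_0[f_1\sinh(Jxy)]}{E_0\cosh(Jxy)}\ge E_0[f_1\tanh(Jxy)]\ge E_0[yf_1]\,\frac{E_0[y\tanh(Jxy)]}{E_0y^2}.$$

Here J E₀[y f₁] = γ(v|w). We have tanh z ≥ z/(1+z) for z ≥ 0, and E₀|y|³/E₀y² ≤ (3E₀y²)^{1/2} ≤ 2Λ_{w′}. By Jensen's inequality the last ratio is therefore at least Jx/(1 + 2JΛ_{w′}x). The definition of Λ gives J ≤ Λ_w² and Λ_{w′} ≤ Λ_w², which proves (ii).

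Finally, ⟨u_v u_{v′}⟩ = ⟨f_{v|w}(u_w) f_{v′|w}(u_w)⟩ by the Markov property. By (ii) and the same Jensen argument, its ratio to γ(v|w)γ(v′|w) lies between ⟨u_w²⟩/(1 + 4Λ_w⁵)² and ⟨u_w²⟩. This gives (iii). ∎

### 3.3 Loss and persistence of memory

**Theorem 1.**

(a) Let λ < 1. Almost surely, ⟨F(u_o) | u_{S_n}⟩ → ⟨F(u_o)⟩ in L² for every Lipschitz F. Moreover, start the iteration (3) by pinning S_n at i.i.d. bounded symmetric displacements. Then the resulting root average of every odd Lipschitz F tends to zero in mean square.

(b) Let λ > 1. With positive probability, Var⟨u_o | u_{S_n}⟩ stays bounded away from zero.

*Proof of (a).* Let F be 1-Lipschitz, and reveal the spins of a cutset Π one at a time. By Lemma 1(i), the martingale increment at v has variance at most γ(o|v)²⟨u_v²⟩. Hence

$$\operatorname{Var}\langle F(u_o)\mid u_\Pi\rangle\le\sum_{v\in\Pi}\gamma(o|v)^2\Lambda_v^2. \tag{7}$$

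By Lemma 1(iii), each term is at most e^{o(|v|)}⟨u_o u_v⟩². For λ < 1 the right side can thus be made arbitrarily small. Conditioning on a sphere beyond Π gives a smaller variance still.

For the second claim, let the displacements lie in [−B, B] with B ≥ 1. Group them according to their ancestor v ∈ Π. Resampling one group does not change the function ⟨F(u_o) | u_v = x⟩. By Lemma 1(i) and (6), it changes the root average by at most 2Bγ(o|v)Λ_v. The Efron–Stein inequality bounds the variance by 2B² times the right side of (7). For odd F the mean is zero. ∎

For (b) we construct an estimator that also tolerates missing data, as Sect. 4 will require.

A *branch* is the part of 𝒯 reached from o through one neighbour. Define its *rate* as in (5), using cutsets inside it. Then λ(𝒯) is the largest rate of a branch. By Lemma 1(iii), ⟨u_o u_v⟩ may be replaced by γ(v|o), so the rate depends only on the disorder in the branch and its connecting edge.

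If λ > 1, there is therefore an s > 1 such that a branch has rate greater than s with positive probability. In such a branch, the max-flow min-cut theorem gives a unit flow θ to infinity with

$$\theta(v)\le\text{const}\cdot s^{-|v|}\langle u_ou_v\rangle^2. \tag{8}$$

Splitting the flow at each vertex in proportion to the min-cut values makes this choice measurable.

Independently, *hold out* each edge with probability η, where s(1−η) > 1, and *mark* each vertex with probability δ. Let I_v = 1 if v is marked and no edge between o and v is held out, and I_v = 0 otherwise. Let y_v be u_v rounded at random, without bias, to an adjacent integer. Set

$$X=\sum_{|v|=n}\frac{\theta(v)\,I_v\,y_v}{\delta(1-\eta)^n\langle u_ou_v\rangle}. \tag{9}$$

**Lemma 2.** There are a deterministic ρ < 1 and a disorder-dependent a > 0, both independent of n and δ, such that G(x) = E[X | u_o = x] is odd and

$$\frac{ax}{1+x}\le G(x)\le\frac xa\quad(x\ge0),\qquad E[X^2\mid u_o=x]\le\frac{1+x^2}{a}\Big(1+\frac{\rho^n}{\delta}\Big).$$

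*Proof.* We have G = Σ θ(v) f_{v|o}/⟨u_o u_v⟩, so the first claim follows from Lemma 1(ii) and (iii).

By DSS, Griffiths and Lemma 1(ii),

$$\langle u_vu_{v'}\mid u_o=x\rangle\le\langle u_vu_{v'}\rangle+\gamma(v|o)\gamma(v'|o)\,x^2 .$$

Let w be the last common ancestor of v and v′. Lemma 1(iii), applied at w and at o, together with ⟨u_o u_w⟩ ≤ Λ_oΛ_w, gives

$$\frac{\langle u_vu_{v'}\mid u_o=x\rangle}{\langle u_ou_v\rangle\langle u_ou_{v'}\rangle}\le\frac{(1+x^2)\,e^{o(|w|)}}{\langle u_ou_w\rangle^2}.$$

For v ≠ v′, the normalized indicators contribute a factor (1−η)^{−|w|}. Also Σ_{|w|=m} θ(w)²/⟨u_o u_w⟩² ≤ const·s^{−m} by (8). The off-diagonal terms therefore sum to at most

$$(1+x^2)\sum_m e^{o(m)}\big(s(1-\eta)\big)^{-m}<\infty .$$

Rounding adds at most ¼ to each E[y_v² | u_o = x]. The diagonal terms thus sum to at most δ⁻¹(1+x²) e^{o(n)} (s(1−η))^{−n}. ∎

*Proof of Theorem 1(b).* Take η = 0 and δ = 1. Then E[X u_o] = 1, and E X² is bounded uniformly in n. By Cauchy–Schwarz, Var⟨u_o | u_{S_n}⟩ ≥ 1/E X². ∎

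Thus no choice of degrees or springs makes the symmetric solution undergo a dynamical transition while λ < 1.

## 4 Breakdown of the Symmetric Solution

Say that random configurations u ∈ ℝ^N *follow the symmetric solution* if N⁻¹Σ_i O_i → E⟨O_o⟩ in probability for every local observable O. Here a local observable is a bounded function of the disorder and displacements within a fixed distance of a vertex, continuous in the displacements.

**Theorem 2.** Let λ > 1, in either the untwisted or the twisted model. No configurations follow the symmetric solution, even along a subsequence, and however they are chosen as functions of the disorder.

In particular, this applies to samples from the Gibbs measure of the example in [1]. The idea of the proof is that a small fraction of such a configuration would predict the held-out edges better than a random graph allows.

*Proof.* **Step 1: a local statistic.** Root the tree at an edge e = (ij). With positive probability, each end carries a branch of rate greater than s that does not contain e. Fix η > 0 as above, and form the estimators X_i and X_j of (9), with n so large that ρⁿ ≤ δ.

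The two estimators are independent given (u_i, u_j). By Lemma 2,

$$\langle G_i(u_i)G_j(u_j)\rangle=\big\langle G_i(|u_i|)\,G_j(|u_j|)\tanh(J_e|u_iu_j|)\big\rangle$$

has a positive lower bound independent of n and δ. Restrict to an event ℰ of positive probability on which this bound, the constants a, and Λ_i, Λ_j are uniformly controlled.

On ℰ, let φ be κX clipped to [−1, 1]. Off ℰ, let φ = 0. Clipping changes a number z by at most z², so

$$E[\phi_i\mid u_i=x]=\kappa G_i(x)+O\big(\kappa^2(1+x^2)\big).$$

Fix κ small, and return to the original coordinates, in which y_v is multiplied by the signs σ along its path. Then

$$\mathbb E[\sigma_e\phi_i\phi_j]\ge2c_1>0,\qquad c_1\text{ independent of }\delta. \tag{10}$$

**Step 2: discretization.** Clip the y_v at a large integer level. Round K and α to a fine dyadic grid, retaining the sign of K.

The *type* of a half-edge is the depth-R tree of non-backtracking paths on both sides of its edge, oriented from that half-edge. It records the rounded disorder, the twists and the held-out flags.

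The coefficient of each I_v y_v is a measurable function of the disorder. By martingale convergence, it can be approximated in probability by a function of the type with the path to v singled out. We may take this function to vanish outside finitely many types, each of positive probability. Since φ is bounded and continuous in the coefficients, the new φ satisfies (10) with c₁ in place of 2c₁. It remains odd in y.

**Step 3: counting.** Suppose that u follows the symmetric solution. Choose the held-out edges, marks and rounding variables independently of u and the disorder. Define

$$W=\sum_{e=(h,h')\ \text{held out}}\sigma_e\,\phi_h\,\phi_{h'} .$$

Put ξ = ηCc₁/4 and ℓ = E⟨|u_o|⟩ + 2. The law of large numbers gives three facts, in probability.

1. W ≥ (2ξ − o(1))N.
2. The average of φ over the half-edges of each type tends to zero, because φ is odd.
3. At most 2δN vertices are marked, and the sum of |y_v| over them is at most ℓδN.

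Given the marked set, at most 2^{(ℓ+4)δN} integer vectors y satisfy the third condition.

Now generate the graph by uniformly matching half-edges. It is simple with probability bounded away from zero, so estimates that hold with high probability transfer to our ensemble. Condition on the marked set, on all types, and on all edges that are not held out.

The held-out half-edges are then matched uniformly, subject to each type being paired with its reverse. Indeed, every such matching reproduces all the types, by induction on depth, and all have equal probability. This is the coloured configuration model of [19].

For a fixed vector y, the conditioning determines every φ_h, because φ_h uses only paths without held-out edges. Switching two pairs changes W by at most 4. Azuma's inequality therefore gives

$$P\big(|W-\overline W|>\xi N\big)\le2e^{-c_2N},$$

where W̄ is the conditional mean and c₂ > 0 depends only on ξ and C.

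Choose δ with (ℓ+4)δ ln 2 < c₂. This is possible because ξ and ℓ do not depend on δ. By a union bound, with high probability |W − W̄| ≤ ξN for all admissible y simultaneously.

Up to O(1), W̄ is a finite sum of terms, each a class size times a product of two class averages of φ. For the actual y, the second fact gives W̄ = o(N). This contradicts the first fact. ∎

## 5 Exactness of the Symmetric Solution

Let L̄ = E[L²(L−1)]/E[L(L−1)].

**Theorem 3.** Assume

$$b\,\mathbb E|K|<10/3, \tag{11}$$

together with one of the following:

- **(T)** the model is twisted;
- **(S)** the model is untwisted, K is symmetrically distributed, and α is Gaussian with arbitrary mean and standard deviation τ ≥ 2b³L̄ E|K|.

(a) If λ < 1, then p_N → p_RS, and N⁻²Σ_{i,j}⟨u_i u_j⟩_N² → 0 in probability. Moreover, for bounded Lipschitz F,

$$\frac1N\sum_i\big|\langle F(u_i)\rangle_N-F_i^{(n)}\big|\to0$$

in probability, as N → ∞ and then n → ∞. Here F_i^{(n)} is obtained from (3) on the neighbourhood of i, pinned at zero at distance n. Thus the RS distribution of single-site potentials is exact.

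(b) If λ > 1, then lim sup p_N < p_RS.

For the degrees and springs of [1], with unit spring variance and g = 1, we have b = 7/2 and E|K| = (2β/π)^{1/2}. Condition (11) then holds for all T > 0.71. This includes the numerical estimate T_c = 0.932 ± 0.005 reported there.

We first treat case (T), in which σ is uniform and independent of the remaining disorder.

### 5.1 Uniqueness of the amplitudes

Averaging (2) over σ gives a model for the amplitudes r_i = |u_i|, with edge weights cosh(J_e r_i r_j). On a tree this is also the amplitude law of (2) itself. Since ∂_x∂_y ln cosh(Jxy) ≥ 0 for x, y ≥ 0, this law satisfies FKG and increases with its boundary values.

**Lemma 3.** Assume (11), and fix the amplitudes on S_n at values at most e^{n²}. Almost surely, the amplitude law in any fixed ball converges to that of the symmetric solution, uniformly in these values.

*Proof.* Fix w. Let Ψ be the conditional mean of r_w given the amplitudes at distance m from w. Its derivative with respect to a boundary amplitude r_v is Cov(r_w, h(r_{v′})), where v′ is the inner neighbour of v and

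$$h(x)=J_{vv'}\,x\tanh(J_{vv'}\,x\,r_v).$$

The function tanh z + z sech²z is maximal where z tanh z = 1, and its value there is z < 1.2. Hence h is 1.2J_{vv′}-Lipschitz.

Propagate h towards w by conditional expectations. For a step across an edge of strength J,

$$\frac{d}{dx}E[h(r)\mid x]=\operatorname{Cov}\big(h(r),\,Jr\tanh(Jxr)\mid x\big).$$

The Lipschitz constant is therefore multiplied by at most 1.2J Var(r | x).

A fixed boundary amplitude acts as a two-valued spin. So by GHS, the conditional density of r is proportional to exp(−r⁴ + H(r²)) with H concave. The same holds for the density of r_w. Appendix B shows that every such density has variance at most ¼. Consequently

$$0\le\frac{\partial\Psi}{\partial r_v}\le\prod_{e\in[w,v]}(0.3\,J_e). \tag{12}$$

For w = o, the sum of these products over v has mean Cb^{m−1}(0.3 E J)^m. By (11) it decays exponentially, almost surely. The same follows for each fixed w.

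Take m = ⌊n/3⌋. By (6), the mean amplitudes at distance m from w are e^{o(n)}, uniformly in the admissible values on S_n. Thus E r_w − Ψ(0) → 0 uniformly, while Ψ(0) → ⟨|u_w|⟩. A monotone coupling with the zero boundary condition converts convergence of the means into convergence of the joint law. ∎

### 5.2 The sign-averaged system

Let Z̄ = E_σ Z, and let Q be the joint law of (σ, u) proportional to (2). Under Q, given the amplitudes, the signs of the u_i are fair and independent. Given u, the σ_e are independent with weights exp(σ_e J_e u_i u_j). The same description holds on the tree with fair signs σ. Lemma 3 therefore controls all local observables. We write KL for relative entropy.

**Lemma 4.** Assume (11). Let P be laws of (σ, u), depending on the remaining disorder. Suppose that KL(P‖Q) = o(N) and E_P Σu_i⁴ = O(N) in probability. Then samples from P follow the symmetric solution.

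*Proof.* Fix a local observable with |O| ≤ 1, and constants ξ, M > 0. Put m_n = ⌈(2b)^{3n}⌉. Call i *good* if the following hold:

- Its n-ball is a tree.
- For all boundary values of modulus at most e^{n²}, the conditional Q-mean of O_i is within ξ of its zero-boundary value O_i⁰.
- Its 2n-ball has at most m_n vertices.

Take n large. By Lemma 3 and local convergence, with high probability all but ξN vertices are good, and the average of O_i⁰ is within ξ of E⟨O_o⟩.

Colour the good vertices with m_n colours, so that vertices of equal colour are more than 2n apart. Given everything outside the interiors of their n-balls, the O_i of one colour are independent. By Hoeffding's inequality, outside an event of Q-probability e^{−cN}, the sum of O_i over good vertices is within ξN of the sum of their conditional means.

If Σu_i⁴ ≤ MN, at most m_n M e^{−4n²}N ≤ ξN good balls have an inadmissible boundary. Hence the event

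$$\mathcal A=\Big\{\Big|N^{-1}\sum_iO_i-\mathbb E\langle O_o\rangle\Big|>10\xi,\ \ \sum_iu_i^4\le MN\Big\}$$

satisfies Q(𝒜) ≤ e^{−cN}. The inequality P(𝒜) ≤ (KL(P‖Q) + ln 2)/ln(1/Q(𝒜)) gives P(𝒜) → 0. Now let M → ∞. ∎

Apply Lemma 4 with P = Q and springs tK, which satisfy (11) for 0 ≤ t ≤ 1. We have

$$\frac{d}{dt}\ln\bar Z=-\frac12\sum_eK_e\,E_Q(u_i-\varepsilon_eu_j)^2 .$$

The edge terms are uniformly integrable, by (6) and the moment assumptions. Integrating over t gives

$$N^{-1}\ln\bar Z\to p_{\rm RS}. \tag{13}$$

This and the later free energy limits also hold in mean, since |ln Z| ≤ const·Σ(1 + D_i²).

### 5.3 Proof of Theorem 3

Put Δ = ln Z̄ − E_σ ln Z ≥ 0. Let P be the physical law, with σ uniform and u drawn from the Gibbs measure. Then dP/dQ = Z̄/Z, so

$$\mathrm{KL}(P\|Q)=\Delta. \tag{14}$$

**The case λ > 1.** If EΔ = o(N) along a subsequence, then (14) and Lemma 4 show that Gibbs samples follow the symmetric solution. This contradicts Theorem 2. With (13), this proves (b).

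**The case λ < 1.** Let Q_σ be the sign marginal of Q. Let M_e be the Q-mean of σ_e, given all other signs and all spins at distance at least n from e. The chain rule, and the fact that conditioning reduces entropy, give

$$\mathrm{KL}(Q_\sigma\|\mathrm{uniform})\le\sum_eE_QM_e^2. \tag{15}$$

By Lemma 4, the average of E_Q M_e² over edges converges to its value on the tree.

On the tree, let E₀ denote the measure with the coupling e = (ij) removed, and let ∂ denote the boundary spins. Then

$$M_e=\frac{E_0[\sinh(J_eu_iu_j)\mid\partial]}{E_0[\cosh(J_eu_iu_j)\mid\partial]},\qquad E|M_e|=\frac{E_0\big|E_0[\sinh(J_eu_iu_j)\mid\partial]\big|}{E_0\cosh(J_eu_iu_j)}. \tag{16}$$

Under E₀ the two sides are independent. Each obeys (7), whose right side can only decrease when a coupling is removed. Hence E₀[Φ | ∂] → E₀Φ in L¹ whenever Φ is a product of bounded Lipschitz functions of u_i and u_j. By density, this extends to every integrable Φ(u_i, u_j). Since E₀ sinh(J_e u_i u_j) = 0, the second expression in (16) tends to zero. The left side of (15) is therefore o(N).

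Marton's inequality [20] couples any law on {±1}^m to the uniform law with expected Hamming distance at most (m·KL/2)^{1/2}. Suppose σ and σ′ differ on d edges, and interpolate linearly between them. By (6) and two applications of Cauchy–Schwarz,

$$|\ln Z(\sigma)-\ln Z(\sigma')|\le\Big(\sum_i(1+D_i^2)\Big)^{1/2}\Big(2d\sum_iD_i^4\Big)^{1/4}. \tag{17}$$

Thus E_σ ln Z = E_Q ln Z + o(N). But E_Q ln Z − ln Z̄ = KL(Q_σ‖uniform) ≥ 0. So Δ = o(N), and (13) gives p_N → p_RS.

By (14) and Lemma 4, Gibbs samples now follow the symmetric solution. Write ⟨F(u_i)⟩_N as the Gibbs average of its conditional mean given the spins at distance n. Apply the local convergence to the absolute difference between this conditional mean and F_i^{(n)}. Theorem 1(a) then gives the claim about single-site averages.

Finally, let μ_i be the conditional mean of u_i given the same spins. For j outside the n-ball of i,

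$$\langle u_iu_j\rangle_N^2\le\langle\mu_i^2\rangle_N\langle u_j^2\rangle_N .$$

The average of ⟨μ_i²⟩_N tends to zero as N → ∞ and then n → ∞, by Theorem 1(a), with uniform integrability supplied by (6). The remaining O(N) pairs are negligible, again by (6). This completes (a).

**Case (S).** Appendix C shows that, after random reflections, the law of σ given the graph, J and A has relative entropy o(N) with respect to the uniform law. The graph, J and A have the same law as in the twisted model. By Marton's inequality and (17), the two free energies agree up to o(N).

For λ < 1, the physical law again has KL(P‖Q) = o(N), so the remaining arguments apply. Their conclusions are invariant under reflections. ∎

Both alternatives occur within (11). Take a twisted d-regular graph with d ≥ 3, |K| ≡ K₀ < 10/(3(d−1)), and constant α.

- For large α, identity (18) below gives ⟨u_v²⟩ ≤ 1/(α − 2dK₀). The proof of Lemma 1 gives γ(v|w) ≤ J E₀y² γ(v|w′). Hence λ ≤ (d−1)K₀²/(α − 2dK₀)² < 1.
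- In general, ⟨u_o u_v⟩ = ⟨r_o r_v Π tanh(K₀r_i r_j)⟩, with the product over the edges of the path. By FKG this is at least the product of the means of its factors for decoupled sites. Each tanh factor has mean tending to one as α → −∞, so λ > 1 for sufficiently negative α.

## 6 Conclusion

The symmetric solution of [1] has a sharp threshold at λ = 1. Below it the solution has no memory of the boundary, and above it the solution cannot be realized on the random graph. These two statements hold for the model of [1] as it stands, with arbitrary degree and spring distributions having finite moments. Under (11) and either (T) or (S), the same threshold decides whether the RS free energy is exact.

Several questions remain. We have not treated λ = 1 itself, or the structure of replica symmetry breaking beyond it. For the untwisted model with c_i = 0, and for couplings violating (11), we have not excluded an earlier thermodynamic transition into a different state. Condition (11) enters only through Lemma 3, so a better uniqueness criterion for the amplitudes would extend Theorem 3 directly.

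## Appendix A: Moment Bounds

Integration by parts in a finite system gives

$$4\langle u_i^4\rangle=1-A_i\langle u_i^2\rangle+\sum_j\sigma_{ij}J_{ij}\langle u_iu_j\rangle. \tag{18}$$

With q_i = ⟨u_i⁴⟩^{1/4}, it follows for any couplings of modulus at most J_ij that

$$4q_i^4\le1+D_iq_i^2+\sum_jJ_{ij}q_iq_j .$$

Summing over i gives 4Σq_i⁴ ≤ N + 2ΣD_i q_i². Since 2Dq² ≤ 2q⁴ + D²/2, the first bound in (6) follows.

Let Y_n be the maximum of 1 and of q within distance n of v, where q = |u| at pinned sites. For n < m the same inequality gives

$$Y_n\le(1+D_n^*(v))^{1/4}\,Y_{n+1}^{1/2}.$$

For n ≥ m it gives the maximum of this expression and B. The Y_n are bounded in a finite system, so iteration proves the second bound in (6).

For every p, E Σ_{|v|≤n}(1 + D_v)^p ≤ const_p·bⁿ. By Borel–Cantelli, 1 + D*_n(o) = e^{o(n)}. Hence Λ_v ≤ e^{o(|v|)}.

By Griffiths, ⟨u_v²⟩ is at least the variance χ of the isolated site. Identity (18) and GHS give 1 ≤ 12χ² + D_vχ. Therefore χ ≥ 1/(4 + D_v) ≥ 1/(4Λ_v²).

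Finally, consider the function ⟨e^{Jxu_j}⟩ in a branch with its connecting coupling removed. It increases with the depth of the pinned boundary, by Griffiths. It is bounded by exp(J²Λ_j²x²/2), by GHS and (6). These functions therefore converge, independently of the exhausting sequence. The quartic confinement then gives dominated convergence of all finite-dimensional densities, conditional densities and their moments.

## Appendix B: A Universal Variance Bound

*Claim.* If r ≥ 0 has density proportional to exp(−r⁴ + H(r²)) with H concave, then Var r ≤ ¼.

Let r₀ be the mode. By concavity, the density is w(r) = exp(−(r² − r₀²)²) times a function that is nonincreasing as one moves away from r₀ on either side.

Choose c with |c − r₀| ≤ ½, and put ϑ(r) = (r − c)² − ¼. Moving away from r₀, ϑ changes sign at most once on each side, from negative to positive. It therefore suffices to show ∫ϑw ≤ 0 on each side separately.

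**The case r₀ ≤ 0.6.** Take c = ½, so that ϑ = r(r − 1), which is nonpositive on the left. On the right, substitute z = r² − r₀². The integral has the sign of E(r₀² + z)^{1/2} − 1, where z ≥ 0 has density proportional to e^{−z²}. This is negative, because r₀² + E z ≤ 0.36 + π^{−1/2} < 1.

**The case r₀ > 0.6.** Put s = |r − r₀| and c = r₀ − d. Take d = 0.1 for r₀ ≤ 1, and d = 0.2 for r₀ > 1.

On the right, w = exp(−s²(2r₀ + s)²). Under the normalized weight w, integration by parts gives E[4s²(r₀ + s)(2r₀ + s)] = 1. With a² = E s², Jensen's inequality yields

$$4a^2(r_0+a)(2r_0+a)\le1 .$$

Thus a < 0.4 for r₀ > 0.6, and a < 0.3 for r₀ > 1. In both cases E(s + d)² ≤ (a + d)² ≤ ¼.

On the left, w = exp(−s²(2r₀ − s)²) decreases on 0 ≤ s ≤ r₀. For r₀ ≤ 1 it is enough to check the uniform weight, for which the mean of ϑ is r₀²/3 − 0.1r₀ − 0.24 < 0.

For r₀ > 1, we have ϑ = (s − 0.7)(s + 0.3). On [0, 0.4/r₀], ϑ ≤ −0.21 and w ≥ 1 − 4r₀²s². The negative part of the integral therefore has modulus at least 0.066/r₀.

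With z = r₀ − 0.7 > 0.3, the positive part is at most h(z)/r₀, where

$$h(z)=(z+0.7)\,z^2\Big(\frac12+\frac z3\Big)\,e^{-0.49(2z+0.7)^2}.$$

The function ln h is concave. At z = 0.7 we have h < 0.058 and −0.1 < (ln h)′ < 0. Hence h(z) < 0.058e^{0.04} < 0.061 for all z > 0.3, and the negative part dominates. ∎

## Appendix C: Random On-Site Stiffness

In case (S), condition on the graph and on J. The signs σ = sgn K are fair and independent. Given them, the A_i are independent with densities π(A − Σ_j σ_ij J_ij), where π is the density of α.

Put H_i = Σ_j J_ij. Whatever the signs, the density of A_i dominates min_{|x|≤H_i} π(A − x). This function has mass 1 − η_i, where

$$\eta_i=P(|\alpha-\mathbb E\alpha|\le H_i)\le\sqrt{2/\pi}\;H_i/\tau .$$

We may therefore generate A_i as follows. With probability 1 − η_i, independently of the signs, call i *blind* and draw A_i from this common part. Otherwise draw it from the remainder, which depends only on the signs at i.

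Call an edge *exposed* if one of its endpoints is not blind. Given the blind set, all A_i, and the exposed signs, the other signs are still fair and independent.

On the tree, consider a path of 3m edges starting at the root, and select its edges numbered 2, 5, …, 3m − 1. Their exposure events involve disjoint sets of springs. When paths are counted, each interior vertex has mean degree L̄. The expected number of fully exposed paths is therefore at most

$$C\,b^{3m-1}\Big(2\sqrt{2/\pi}\;\bar L\,\mathbb E|K|/\tau\Big)^m\le\frac Cb\,(2/\pi)^{m/2}\to0 .$$

So exposed clusters are almost surely finite. By local convergence, all but o(N) exposed edges of the finite graph lie in exposed clusters that are trees.

Now reflect each u_i independently with probability ½. This leaves J, A and Z unchanged. It makes the signs on those trees fair and independent, and the unexposed signs remain fair and independent of them. The conditional entropy of σ thus falls short of its maximum by only o(N), as required.
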